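# Direct computations of the log syntomic cohomology of coordinate axes and truncated polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Østvær computed the log syntomic cohomology of the projective log coordinate axes and of log truncated polynomial algebras. We give short proofs of both results. The first reduces to a Čech computation on a conic, and the second to the homology of an explicit space built from circles. We use no log motives, saturated descent, derived divided power envelopes or crystalline comparison. We also correct two points in the original statements.

## 1. Results

Let $k$ be a perfect $\mathbb F_p$-algebra. Put $W=W(k)$, with Frobenius $F$, and let $W^F$ and $W_F$ be the kernel and cokernel of $F-1$. Let $\mathbb W_m(k)$ be the big Witt vectors of length $m$, taken to be zero for $m\le 0$. We write $\mathbb Z_p(i)$ for log syntomic cohomology. Recall that $\mathbb Z_p(0)(k)\simeq W^F\oplus W_F[-1]$ and that $\mathbb Z_p(i)(k)=0$ for $i\ne0$.

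For $e\ge1$ let $S_e=\operatorname{Spec}(k[t]/t^e,\mathbb N)$, with $1\mapsto t$. Thus $S_1$ is the log point $(k,\mathbb N)$.

Let $\mathcal X\subset\mathbb P^2\times\mathbb A^1$ be the family of conics $XY=tZ^2$, with the log structure of the divisor $t=0$. Put $x=X/Z$ and $y=Y/Z$. Then $\mathcal X$ is covered by
$$\operatorname{Spec}k[x,y]\ \ (t=xy),\qquad \operatorname{Spec}k[t,x^{-1}],\qquad \operatorname{Spec}k[t,y^{-1}].\tag{1}$$
These charts show that $\mathcal X$ is the toric log surface of [PØ, §8]. Put $D_e=\mathcal X\times_{(\mathbb A^1,0)}S_e$. The semistable curve $D=D_1$ is the *projective log coordinate axes*. Its underlying scheme is $\underline D=\{XY=0\}\subset\mathbb P^2$.

**Theorem A.** *For all $e\ge1$ and $i\in\mathbb Z$,*
$$\mathbb Z_p(i)(D_e)\simeq\mathbb Z_p(i)(S_e)\oplus\mathbb Z_p(i-1)(S_e)[-2].$$
*In particular, $\mathbb Z_p(i)(D)\simeq\mathbb Z_p(i)(k,\mathbb N)\oplus\mathbb Z_p(i-1)(k,\mathbb N)[-2]$.*

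**Theorem B.** *For all $e\ge1$ and $i\in\mathbb Z$,*
$$\mathbb Z_p(i)(S_e)\simeq\mathbb Z_p(i)(k)\oplus\mathbb Z_p(i-1)(k)[-1]\oplus\mathbb W_{ei-1}(k)[-1].$$
*The $p$-complete log topological cyclic homology is*
$$\mathrm{TC}(S_e)\simeq \mathrm{TC}(k)\oplus\mathrm{TC}(k)[1]\oplus \mathrm{TC}^{>0},$$
*where $\pi_{2i-1}\mathrm{TC}^{>0}\cong\mathbb W_{ei-1}(k)$ and $\pi_{2i}\mathrm{TC}^{>0}=0$.*

### Previous work

Theorem A for $e=1$ and Theorem B are the main computations of Park and Østvær [PØ, Theorem 8.2, Theorem 6.1, Corollary 6.2], subject to two corrections.

1. In [PØ], $D$ is introduced as $D'=(\mathbb P^2,\underline D)\times_{\mathbb P^2}\underline D$ and then identified with the special fibre of $\mathcal X$. The proof there concerns that special fibre. The two log schemes are not isomorphic, and Section 5 shows that the formula is false for $D'$.
2. For $i=0,1$, and in the corresponding degrees of TC, the formulas of [PØ] have $W$ in place of $W^F$ and $W_F$. This is correct for $k=\mathbb F_p$. For $k=\overline{\mathbb F}_p$, however, $W^F=\mathbb Z_p$ and $W_F=0$.

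To my knowledge, [PØ] contains the only earlier proofs. Its proof of Theorem A establishes invariance under dividing covers and representability in $\mathrm{logSH}$ of the log point, and then computes a toric motive [PØ, §§7–8]. Its proof of Theorem B develops animated log pairs, saturated descent, derived divided power envelopes and log Cartier smoothness in order to obtain an explicit de Rham complex [PØ, §§2–6].

The non-logarithmic analogue of Theorem B is due to Hesselholt–Madsen [HM1] for TC, with a simpler proof by Speirs [Sp]. Its syntomic form is due to Mathew [M] and Sulyma [Su].

### What is new

The proofs below use no result of [PØ]. Its descent and representability theorems are not needed, and we do not reprove them. The cases $e>1$ of Theorem A and the two corrections are also new.

For Theorem A we write down the equivalence as a cup product and test it on Hodge cohomology. This is the usual strategy for projective bundle formulas [BL, BLMP], applied directly to the singular curve.

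For Theorem B we express log THH through an explicit space. We then use Speirs's idea of an induction that combines Frobenius with the periodicity of TP. In our version the induction step is one short exact sequence, and neither Connes' operator nor any Tate differential has to be computed.

## 2. Background

THH, $\mathrm{TC}^-$, TP and TC are logarithmic and $p$-completed. Let $\mathbb T$ be the circle group, and let $L_Z$ be Gabber's log cotangent complex of $Z$ over $k$. We use the following foundational facts.

**(F1) Bökstedt periodicity** [BMS, Theorem 6.1, Propositions 6.2 and 6.3]. Put $E=\mathrm{THH}(k)$. Then
$$\pi_*E=k[u],\qquad \pi_*\mathrm{TC}^-(k)=W[u,v]/(uv-p),\qquad \pi_*\mathrm{TP}(k)=W[v^{\pm1}],$$
with $|u|=2$ and $|v|=-2$. In particular $E/u\simeq k$, equivariantly for $\mathbb T$. The Frobenius $\varphi\colon E\to E^{tC_p}$ identifies $E$ with the connective cover of $E^{tC_p}$, whose homotopy is $k$ in even degrees and zero in odd degrees. It induces $F$ on $W$.

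**(F2) Definition of $\mathbb Z_p(i)$** [BLPØ2, §§1.7 and 7], globalized in [BLMP, §3]. Let $Z$ be a log quasisyntomic log scheme over $k$. Write $N^j(Z)$ for the Nygaard filtration on its Nygaard-completed prismatic cohomology. This filtration is complete and multiplicative, and $N^j=N^0$ for $j\le0$. We trivialize Breuil–Kisin twists using $v$. Then
$$\mathbb Z_p(i)(Z)=\operatorname{fib}\big(\varphi-\mathrm{can}\colon N^i(Z)\to N^0(Z)\big),$$
and both $\varphi$ and $\mathrm{can}$ are multiplicative as $i$ varies.

For a log ring, $\mathrm{TC}^-$ and TP have complete exhaustive filtrations with graded pieces $N^i[2i]$ and $N^0[2i]$. The two maps above are induced by $\varphi,\mathrm{can}\colon\mathrm{TC}^-\to\mathrm{TP}$.

**(F3) Reduction to Hodge cohomology** [BLPØ2, §§1.5 and 7], [BLPØ1, Theorem 1.1]. Put
$$G^j=N^j/N^{j+1},\qquad \mathrm{Hdg}^j(Z)=R\Gamma(Z,\wedge^jL_Z)[-j].$$
The class of $p\in N^1(k)=pW$ in $G^1(k)$ is $u$. There are natural fibre sequences
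$$G^{j-1}(Z)\xrightarrow{\ u\ }G^j(Z)\longrightarrow\mathrm{Hdg}^j(Z),\tag{2}$$
and $G^*\to\mathrm{Hdg}^*$ is multiplicative. This is the identity $\mathrm{THH}/u=\mathrm{HH}(-/k)$ combined with the log Hochschild–Kostant–Rosenberg theorem.

Each of $S_e$, $D_e$ and $D'$ is a Cartier divisor $Z$, with the induced log structure, in a smooth $k$-scheme $\mathcal Z$ with a normal crossings log structure. Let $I$ be its ideal, and let $\Omega^a_{\mathcal Z}$ denote log forms. The transitivity sequence is
$$\Omega^1_{\mathcal Z}|_Z\to L_Z\to I/I^2[1].$$
Hence $Z$ is log quasisyntomic, and $\wedge^jL_Z[-j]$ has a finite filtration with graded pieces
$$\Omega^a_{\mathcal Z}|_Z\otimes(I/I^2)^{\otimes(j-a)}[-a],\qquad 0\le a\le j.\tag{3}$$

## 3. Proof of Theorem A

Put $A=k[t]/t^e$. The structure map $f\colon D_e\to S_e$ is flat, integral and log smooth. Its cotangent complex is therefore the line bundle $\omega=\Omega^1_{D_e/S_e}$. On the three charts (1), $\omega$ is generated by
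$$d\log x=-d\log y,\qquad d(x^{-1}),\qquad d(y^{-1}).$$

The function $x=ty^{-1}$ defines a morphism $g\colon D_e\to\mathbb P^1$. Put
$$c=g^*c_1(\mathcal O(1))\in H^2(\mathbb Z_p(1)(D_e)).$$
Here $c_1(\mathcal O(1))$ is the ordinary syntomic Chern class. Its Hodge image generates $H^1(\mathbb P^1,\Omega^1)$ [BL, §7], so up to a unit it is the Čech class of $d\log x$. Let $\bar c\in H^1(D_e,\omega)$ be the image of $c$.

**Lemma 1.** *The maps $1\colon A\to R\Gamma(D_e,\mathcal O)$ and $\bar c\colon A[-1]\to R\Gamma(D_e,\omega)$ are equivalences.*

*Proof.* Since $f$ is flat and $t$ is nilpotent, base change along $A\to k$ reduces us to $e=1$. Cover $D$ by
$$U=\operatorname{Spec}k[x,y]/(xy),\qquad V=\operatorname{Spec}k[x^{-1}]\sqcup\operatorname{Spec}k[y^{-1}].$$
For $\mathcal F=\mathcal O$ or $\omega$, the Čech complex is equivalent to $\mathcal F(U)\to\mathcal F(U\cap V)/\mathcal F(V)$.

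For $\mathcal O$, this is $k[x,y]/(xy)\to xk[x]\oplus yk[y]$. It is surjective with kernel $k$.

For $\omega$, written in terms of $d\log x$, it is $k[x,y]/(xy)\to k[x]\oplus k[y]$. It is injective, and $(a,b)\mapsto a(0)-b(0)$ identifies its cokernel with $k$. Up to a unit, $\bar c$ is represented by $(1,0)$, which is a generator. ∎

*Proof of Theorem A.* Consider the map of complete filtered complexes
$$(f^*,\ c\cdot f^*)\colon N^\bullet(S_e)\oplus N^{\bullet-1}(S_e)[-2]\longrightarrow N^\bullet(D_e).$$
It commutes with $\varphi$ and $\mathrm{can}$ because $c$ is a syntomic class. So it suffices to prove that it is an equivalence. By completeness we may check this on each $G^j$. By (2) and induction on $j$, we may check it on each $\mathrm{Hdg}^j$.

Since $\omega$ is a line bundle, the transitivity sequence $f^*L_{S_e}\to L_{D_e}\to\omega$ gives fibre sequences
$$f^*{\wedge^j}L_{S_e}\to\wedge^jL_{D_e}\to f^*{\wedge^{j-1}}L_{S_e}\otimes\omega,$$
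compatible with multiplication by $\wedge^*L_{S_e}$. Taking cohomology and using the projection formula, we obtain
$$\mathrm{Hdg}^j(S_e)\otimes_AR\Gamma(\mathcal O)\to\mathrm{Hdg}^j(D_e)\to\mathrm{Hdg}^{j-1}(S_e)\otimes_AR\Gamma(\omega)[-1].$$
By Lemma 1, $f^*$ identifies $\mathrm{Hdg}^j(S_e)$ with the left term. The composite of $c\cdot f^*$ with the right arrow is multiplication by $\bar c$. By Lemma 1 again, it identifies $\mathrm{Hdg}^{j-1}(S_e)[-2]$ with the right term. Hence $(f^*,c\cdot f^*)$ is an equivalence. ∎

## 4. Proof of Theorem B

### 4.1. A model for log THH

By definition [R], [BLPØ2, Construction 3.9, Definition 3.10], the log THH of a log ring $(A,\mathbb N)$ is the cyclotomic spectrum
$$\mathrm{THH}(A)\otimes_{\mathbb S[B^{\rm cy}\mathbb N]}\mathbb S[B^{\rm rep}\mathbb N],\qquad B^{\rm rep}\mathbb N=\mathbb N\times_{\mathbb Z}B^{\rm cy}\mathbb Z.$$
The two bar constructions have standard small models [R, §3]. Let $R_n$ be the unit circle with $\mathbb T$-action $z\cdot w=z^nw$. Then, as commutative monoids with $\mathbb T$-action,
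$$B^{\rm rep}\mathbb N\simeq R:=\coprod_{n\ge0}R_n=\mathbb N\times S^1,\qquad B^{\rm cy}\mathbb N\simeq Q:=\{1\}\sqcup\coprod_{n\ge1}R_n\subset R.$$
The Frobenius is induced by $\psi(n,w)=(pn,w)$. Multiplication by $e$ on $\mathbb N$ induces $(n,w)\mapsto(en,w^e)$.

To check these formulas, write a point of $B^{\rm cy}\mathbb Z$ as a finite sum $\sum m_a[z_a]$ with $z_a\in\mathbb T$. The Frobenius sends $[z]$ to $\sum_{w^p=z}[w]$, and the comparison map is $\sum m_a[z_a]\mapsto(\sum m_a,\prod(-z_a)^{m_a})$.

Let $Y$ be the two-sided bar construction of pointed spaces
$$Y=B(R_+,Q_+,S^0).$$
Here $Q$ acts on $R$ through $(n,w)\mapsto(en,w^e)$, and $Q_+\to S^0$ sends $R_n$ to the base point for $n\ge1$.

For a pointed commutative monoid $\Pi$ there is a natural equivalence $\mathrm{THH}(k[\Pi])\simeq E\otimes B^{\rm cy}\Pi$ of cyclotomic spectra ([HM2]; see [Sp, §4]). We have the derived tensor product $k[t]/t^e=k[t]\otimes_{k[s]}k$, where $s\mapsto t^e$ and $s\mapsto0$. Since THH preserves such tensor products,
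$$\mathrm{THH}(S_e)\simeq\mathrm{THH}(k[t],\mathbb N)\otimes_{\mathrm{THH}(k[s])}E\simeq E\otimes Y.$$
The Frobenius is induced by $\varphi$ on $E$ and $\psi$ on $Y$.

Give $R_n\subset R$ weight $n$, and give $R_m\subset Q$ weight $em$. This splits $Y$ as $\bigvee_{n\ge0}Y_n$.

**Lemma 2.** *Let $d=\lfloor n/e\rfloor$.*

1. *$Y_n$ is a finite complex, obtained from $Y_n^{C_p}$ by attaching finitely many free $C_p$-cells. The map $\psi$ identifies $Y_n$ with $Y_{pn}^{C_p}$, and $Y_n^{C_p}$ is a point if $p\nmid n$.*
2. *$\widetilde H_*(Y_n;\mathbb F_p)$ is $\mathbb F_p$ in degrees $2d$ and $2d+1$, and zero otherwise.*

*Proof.* (1) The nondegenerate $r$-simplices of weight $n$ form the tori
$$R_{n_0}\times R_{m_1}\times\dots\times R_{m_r},\qquad m_a\ge1,\quad n_0+e(m_1+\dots+m_r)=n.$$
There are finitely many such tori in total. The group $C_p$ acts trivially on one of them if $p$ divides all its indices, and freely otherwise. The map $\psi$ multiplies all indices by $p$ and is the identity on the underlying tori.

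(2) With $\mathbb F_p$-coefficients,
$$H_*R=\mathbb F_p[t]\otimes\Lambda(\lambda),\qquad H_*Q=\mathbb F_p[s]\otimes\Lambda(\sigma),$$
where $|\lambda|=|\sigma|=1$, $s\mapsto t^e$ and $\sigma\mapsto et^e\lambda$. The module $H_*R$ is free over $\mathbb F_p[s]$, and $\sigma$ acts as zero on $H_*R/s$. So the $E^2$-term of the bar spectral sequence is
$$\operatorname{Tor}^{H_*Q}(H_*R,\mathbb F_p)=\mathbb F_p[t]/t^e\otimes\Lambda(\lambda)\otimes\operatorname{Tor}^{\Lambda(\sigma)}(\mathbb F_p,\mathbb F_p).$$
The last factor has one basis element $\gamma_r$ in each Tor-degree $r\ge0$, of total degree $2r$ and weight $er$. The weight $n$ part therefore has basis $t^{n-ed}\gamma_d$ and $t^{n-ed}\lambda\gamma_d$. Both lie in Tor-degree $d$, so there are no differentials. ∎

### 4.2. One weight at a time

Put $T_n=E\otimes Y_n$, $C_n=T_n^{h\mathbb T}$ and $P_n=T_n^{t\mathbb T}$. By (F1), $P_n$ is $2$-periodic.

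Let $d=\lfloor n/e\rfloor$. By Lemma 2(2), $T_n$ is $2d$-connective with $\pi_{2d}T_n=k$. Its homotopy groups are killed by $p$, so $C_n$ and $P_n$ are $p$-complete. Hence [NS, Lemma II.4.2] gives
$$P_n\simeq(T_n^{tC_p})^{h(\mathbb T/C_p)}.\tag{4}$$
We have maps $\mathrm{can}\colon C_n\to P_n$ and $\varphi\colon C_n\to P_{pn}$. On homotopy groups, the first is $W$-linear and the second is $F$-semilinear.

**Lemma 3.** *Let $d=\lfloor n/e\rfloor$.*

1. *$\mathrm{can}\colon\pi_qC_n\to\pi_qP_n$ is bijective for $q\le2d$, and there is an exact sequence of $W$-modules*
$$\pi_{2d+2}P_n\to k\to\pi_{2d+1}C_n\to\pi_{2d+1}P_n\to0.$$
2. *$\varphi\colon\pi_qC_n\to\pi_qP_{pn}$ is bijective for $q\ge2d$.*
3. *$P_n=0$ if $p\nmid n$.*

*Proof.* The fibre of $\mathrm{can}$ is $\Sigma(T_n)_{h\mathbb T}$. Its lowest homotopy group is $k$, in degree $2d+1$. This gives (1).

For (2) and (3) we argue as in [Sp, §4]. The functor $(E\otimes-)^{tC_p}$ is exact and kills free $C_p$-cells. By Lemma 2(1), it follows that $T_n^{tC_p}=0$ for $p\nmid n$. With (4), this gives (3).

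For the same reason, the natural maps
$$E^{tC_p}\otimes Y_n\to(E\otimes Y_{pn}^{C_p})^{tC_p}\to T_{pn}^{tC_p}$$
are equivalences. Under them, the Frobenius $T_n\to T_{pn}^{tC_p}$ is $\varphi\otimes\mathrm{id}$. By (F1), the fibre of $E\to E^{tC_p}$ has homotopy groups that are $\mathbb F_p$-vector spaces, in degrees $\le-3$. By Lemma 2, its tensor product with $Y_n$ has homotopy in degrees $\le2d-2$. Homotopy fixed points preserve this upper bound, so (4) gives (2). ∎

**Lemma 4.** *For $n\ge1$, the even homotopy groups of $C_n$ and $P_n$ vanish, and each odd homotopy group of $P_n$ is isomorphic to $W/n$.*

*Proof.* The claim about $P_n$ holds for $p\nmid n$ by Lemma 3(3). Assume that it holds for $n$. We prove it for $pn$.

Lemma 3 gives $\pi_{2d}P_{pn}\cong\pi_{2d}C_n\cong\pi_{2d}P_n=0$. It also gives an exact sequence
$$0\to k\to M\to W/n\to0,\qquad M:=\pi_{2d+1}C_n,\tag{5}$$
and an $F$-semilinear isomorphism $M\cong\pi_{2d+1}P_{pn}$. It remains to show that $M\cong W/pn$.

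First, $M$ is cyclic. Since $p=uv$ and $v$ acts invertibly on $P_{pn}$, we have
$$P_{pn}/p\simeq P_{pn}/u\simeq(k\otimes Y_{pn})^{t\mathbb T}.$$
By Lemma 2(2), the Postnikov tower of $k\otimes Y_{pn}$ makes this an extension of an even shift of $k^{t\mathbb T}$ by an odd shift. As $\pi_*k^{t\mathbb T}=k[v^{\pm1}]$, its odd homotopy groups are quotients of $k$. These groups equal $(\pi_{\rm odd}P_{pn})/p$, because $\pi_{\rm even}P_{pn}=0$. Thus $M/p$ is cyclic. By (5), a power of $p$ kills $M$, so $M$ is cyclic.

Write $M=W/J$. Then (5) says that $J\subset nW$ and $nW/J\cong W/p$. Comparing annihilators gives $J=pnW$, which completes the induction.

Finally, by Lemma 3(1) and (2), each even homotopy group of $C_n$ is an even homotopy group of $P_n$ or of $P_{pn}$, and so vanishes. ∎

### 4.3. Assembling the weights

The connectivity of $T_n$ tends to infinity. So the sum of the $T_n$ equals their product, and the same holds for their homotopy orbits. Hence
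$$\mathrm{TC}^-(S_e)=\prod_{n\ge0}C_n,\qquad\mathrm{TP}(S_e)=\prod_{n\ge0}P_n.$$
Both $\varphi$ and $\mathrm{can}$ respect the splitting into weight zero and positive weights.

*Weight zero.* Here $Y_0=S^1_+$, with trivial action and $\psi=\mathrm{id}$. So $T_0\simeq E\oplus E[1]$ as a cyclotomic spectrum.

*Positive weights.* By Lemma 4 only odd degrees $2i-1$ occur. Fix $j\ge1$ prime to $p$, and let $\ell\ge0$ be least with $p^\ell j\ge ei$. On the weights $j,pj,p^2j,\dots$, the equation $(\varphi-\mathrm{can})(a)=b$ reads
$$\varphi(a_{m-1})-\mathrm{can}(a_m)=b_m\qquad(m\ge1),$$
with $a_m\in\pi_{2i-1}C_{p^mj}$ and $b_m\in\pi_{2i-1}P_{p^mj}$. There is no equation for $m=0$, since $P_j=0$.

By Lemma 3, $\varphi$ is bijective on $\pi_{2i-1}C_{p^mj}$ for $m<\ell$, and $\mathrm{can}$ is bijective on it for $m\ge\ell$. Given any $b$ and any $a_\ell$, the equations with $m\le\ell$ therefore determine $a_{\ell-1},\dots,a_0$, and those with $m>\ell$ determine $a_{\ell+1},a_{\ell+2},\dots$. So $\varphi-\mathrm{can}$ is surjective, with kernel
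$$\pi_{2i-1}C_{p^\ell j}\cong\pi_{2i-1}P_{p^\ell j}\cong W/p^\ell=W_\ell(k).$$
Here $\ell$ is the number of $m\ge0$ with $p^mj\le ei-1$. The product of these groups over all $j$ is thus the $p$-typical decomposition of $\mathbb W_{ei-1}(k)$ [H, Proposition 1.10]. This proves the statement about TC.

*Passage to $\mathbb Z_p(i)$.* By (3) applied to $S_e\subset(\mathbb A^1,0)$, and by (2), each $G^j(S_e)$ has cohomology in degrees $0$ and $1$ only. So does $N^i=\lim_mN^i/N^m$, since the transition maps are surjective on $H^1$.

The $i$-th graded pieces of the filtrations in (F2) thus have homotopy only in degrees $2i-1$ and $2i$. Being complete and exhaustive, these filtrations are the Postnikov filtrations $\tau_{\ge2i-1}$. Therefore
$$\mathbb Z_p(i)(S_e)[2i]\simeq\operatorname{fib}\big(\varphi-\mathrm{can}\colon\tau_{[2i-1,2i]}\mathrm{TC}^-(S_e)\to\tau_{[2i-1,2i]}\mathrm{TP}(S_e)\big).$$
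The summands $E$ and $E[1]$ contribute $\mathbb Z_p(i)(k)[2i]$ and $\mathbb Z_p(i-1)(k)[2i-1]$. The positive weights contribute $\mathbb W_{ei-1}(k)[2i-1]$. A complex of $\mathbb Z_p$-modules is determined up to equivalence by its cohomology, so Theorem B follows. ∎

## 5. The log structure induced from $\mathbb P^2$

This section justifies the first correction in Section 1. It is not used in the proofs above. The conormal bundle of $D$ in $\mathcal X$ is trivial, whereas that of $D'$ in $\mathbb P^2$ is $\mathcal O(-2)$. Syntomic cohomology detects the difference.

**Proposition C.** *For $i\ge1$, the group $H^1(\mathbb Z_p(i)(D'))$ is $p$-torsion-free. Consequently, if $k\ne0$ and $i\ge2$, then*
$$\mathbb Z_p(i)(D')\not\simeq\mathbb Z_p(i)(k,\mathbb N)\oplus\mathbb Z_p(i-1)(k,\mathbb N)[-2].$$

*Proof.* Write $\overline N^j$, $\overline G^j$ and $\overline{\mathrm{Hdg}}^j$ for the cofibres of the pullback maps from $\operatorname{Spec}k$ to $D'$. Lemma 1 gives $\overline{\mathrm{Hdg}}^0=0$. For $j\ge1$ we have $H^0(\underline D,\mathcal O(-2j))=0$. So by (3), every $\overline{\mathrm{Hdg}}^j$ lies in cohomological degrees $\ge1$.

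By (2), the same holds for every $\overline G^j$, and $u\colon H^1(\overline G^j)\to H^1(\overline G^{j+1})$ is injective. By completeness, every $\overline N^j$ lies in degrees $\ge1$. Moreover, the groups $H^1(\overline N^j)$ for $j\ge i$ form a separated filtration of $H^1(\overline N^i)$, whose graded pieces embed in the groups $H^1(\overline G^j)$.

Multiplication by $p$ raises this filtration by one and induces the injective map $u$ on graded pieces. Hence $H^1(\overline N^i)$ is $p$-torsion-free.

Since $\mathbb Z_p(i)(k)=0$, the complex $\mathbb Z_p(i)(D')$ is the fibre of a map $\overline N^i\to\overline N^0$. As $H^0(\overline N^0)=0$, its $H^1$ embeds in $H^1(\overline N^i)$. This proves the first claim.

By Theorem B, for $i\ge2$ and $k\ne0$ the group $H^1(\mathbb Z_p(i)(k,\mathbb N))=\mathbb W_{i-1}(k)$ is nonzero and killed by a power of $p$. This proves the second claim. ∎
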